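\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Open sets of holomorphic retracts]{Open sets on which the Carath\'eodory and Teichm\"uller metrics agree}
\author{Claude}
\date{Autonomous unpublished manuscript}

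\begin{document}

\begin{abstract}
On a Teichm\"uller space of finite dimension at least two, the Carath\'eodory and Teichm\"uller distances differ at almost every pair of points. We show that they agree on a nonempty open set of pairs for every surface of finite topological type with a border, and in particular on the universal Teichm\"uller space. There we also find an open set of points whose Teichm\"uller disks are holomorphic retracts although their quadratic differentials have a simple zero, and we construct retracts with a zero of any odd order. Finally, we show that the converse of Kra's theorem fails in every infinite dimensional Teichm\"uller space, for a residual set of quadratic differentials.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{S:Intro}

Let $X$ be a hyperbolic Riemann surface, of finite or infinite type. Let $\cT(X)$ be its Teichm\"uller space, where markings are taken up to homotopy relative to the ideal boundary, or \emph{border}, of $X$. The space $\cT(\bD)$ is the \emph{universal Teichm\"uller space}. Let $Q(X)$ be the Banach space of integrable holomorphic quadratic differentials on $X$. A nonzero $q\in Q(X)$ \emph{generates} the \emph{Teichm\"uller disk}
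\[
\tau_q\colon \bD\to\cT(X),\qquad \tau_q(t)=[t\mu_q],\qquad \mu_q:=\bar q/|q|.
\]
This disk is a \emph{holomorphic retract} if $\tau_q$ has a holomorphic left inverse $\cT(X)\to\bD$. Equivalently, the Teichm\"uller distance $d_T$ agrees along the disk with the \emph{Carath\'eodory distance}
\[
d_C(Y,Z)=\sup_{F\in \mathrm{Hol}(\cT(X),\bD)} d_{\bD}(F(Y),F(Z)).
\]

Kra \cite{Kra} proved that $q$ generates a retract when all of its zeros in $X$ have even order; see also McMullen \cite[Theorem 4.1]{Mc}. Punctures are not points of $X$, so nothing is required there. Markovic \cite{Mar} found the first disks that are not retracts. Gekhtman--Markovic \cite{GM} conjectured the converse of Kra's theorem for the finite dimensional spaces $\cT_{g,n}$ and proved it in dimension two. Lin--Su \cite{LS} proved it for closed surfaces of genus two. Apisa--Aygun--Novikov--Zimmer \cite{AANZ} proved it in genus zero and showed that it holds generically. In particular, $d_C<d_T$ at almost every pair of points of $\cT_{g,n}$ once the dimension is at least two.

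In infinite dimensions, Lin--Markovic \cite{LM} showed that $d_C$ and $d_T$ are not identical, with seven possible exceptions. One might expect the generic statement of \cite{AANZ} to extend as well. Our first result is that, in finite topological type, it fails as soon as there is a border.

\begin{thm}\label{T:Open}
Let $X$ have finite topological type and suppose that $\dim\cT(X)\geq 2$. The set
\[
\{(Y,Z)\in\cT(X)\times\cT(X): d_C(Y,Z)=d_T(Y,Z)\}
\]
has nonempty interior if and only if $X$ has a border. In that case, for every $Y\in\cT(X)$ and $R>0$, the interior contains a pair $(Y,Z)$ with $d_T(Y,Z)=R$.
\end{thm}

The pairs that we construct are joined by disks to which Kra's theorem applies, so Theorem \ref{T:Open} is compatible with the converse of that theorem. However, the converse itself fails on an open set.

\begin{thm}\label{T:Odd}
For every odd $m\geq1$, the differential $z^m\,dz^2$ generates a holomorphic retract of $\cT(\bD)$. Moreover, there is a nonempty open set of points $Y\in\cT(\bD)$ such that the Teichm\"uller disk from the base point to $Y$ is a holomorphic retract and is generated by a differential with exactly one zero, which is simple.
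\end{thm}

If genericity is measured in $Q(X)$ instead of $\cT(X)$, then no hypothesis on the topology or the border is needed.

\begin{thm}\label{T:Residual}
If $\cT(X)$ is infinite dimensional, then a residual set of differentials in $Q(X)$ have a simple zero and generate a holomorphic retract. In particular, the converse of Kra's theorem fails at every point of every infinite dimensional Teichm\"uller space.
\end{thm}

These results do not address the finite dimensional cases of the conjecture left open in \cite{AANZ}.

Finally, we record a consequence for univalent functions. A point of $\cT(\bD)$ can be regarded as a univalent function $f(z)=z+b_1z^{-1}+\cdots$ on $|z|>1$ with a quasiconformal extension to $\bC$. Let $k(f)$ be the least norm of the Beltrami coefficient of an extension and let $\varkappa(f)$ be the norm of the Grunsky operator of $f$. Then $\varkappa(f)\leq k(f)$, and equality holds when $f$ has an extension with coefficient $k\mu_q$ and $q\in Q(\bD)$ is a square \cite{Kuh,Kru89}.

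\begin{cor}\label{C:Grunsky}
For $0<k<1$, the equality $\varkappa(f)=k(f)$ holds on a neighborhood of $z+k/z$ in $\cT(\bD)$.
\end{cor}

Moser conjectured that the functions with $\varkappa(f)<k(f)$ are dense for locally uniform convergence, and Krushkal--K\"uhnau \cite{KK} proved this. The strengthened conjecture, that they are dense in $\cT(\bD)$, is stated as a theorem in \cite{Kru07}. Corollary \ref{C:Grunsky} shows that the strengthened statement is false. It does not affect \cite{KK}.

The main new ingredient is that a Teichm\"uller map with no singularities, even on the border, acquires none when its boundary values are perturbed (Theorem \ref{T:Stable}). The perturbation is only quasisymmetrically small, so the new boundary values may have no differentiability. We construct the perturbed map from a linear eigenvalue problem. For the disk this is the classical Fredholm eigenvalue problem, in the symplectic setting of Nag--Sullivan \cite{NS}. The eigenfunction is then controlled at all scales by an iteration of the kind familiar from elliptic regularity theory.

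For $m=1$, the first assertion of Theorem \ref{T:Odd} is a reformulation of Schiffer's inequality $|b_2|\leq 2/3$ \cite{Sch}. For general $m$ we use a double cover with a movable branch point, which is the idea behind the Garabedian--Schiffer inequalities \cite{GS}. The idea of placing the branch point at a root of a polynomial, whether or not that root is an omitted value, goes back to Pederson--Schiffer \cite{PS}. Theorem \ref{T:Residual} uses degenerating sequences of differentials, a standard tool in the theory of extremal maps \cite{GL}.

\subsection*{Organization}
Section \ref{S:Prelims} collects the facts that we need about retracts and extremal maps. In Section \ref{S:Open} we prove Theorem \ref{T:Open} and Corollary \ref{C:Grunsky} assuming the stability theorem, whose proof occupies Section \ref{S:Stable}. Theorems \ref{T:Odd} and \ref{T:Residual} are proved in Section \ref{S:Odd}. The appendix contains a proof of Kra's theorem in the form that we use.

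\section{Preliminaries}\label{S:Prelims}

Let $M(X)$ be the open unit ball of bounded Beltrami differentials on $X$. We also view its elements as measurable conformal structures. A quasiconformal self-map of $X$ is \emph{trivial} if it is homotopic to the identity relative to the border, and $\cT(X)$ is the quotient of $M(X)$ by the group of trivial maps. The projection is a holomorphic split submersion, so a function on $\cT(X)$ is holomorphic exactly when its pullback to $M(X)$ is. We write $X$ for the base point $[0]$. Any point of $\cT(X)$ may be taken as the base point. See \cite{GL} for these facts.

A planar map $W\in W^{1,2}_{\mathrm{loc}}$ is \emph{quasiregular} if $|W_{\bar z}|\leq k|W_z|$ for some $k<1$. Such a map is a holomorphic function precomposed with a quasiconformal homeomorphism. If it is nonconstant, it is therefore open and obeys the argument principle. Our reference for planar quasiconformal analysis is \cite{AIM}.

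\begin{lem}\label{L:Retract}
For nonzero $q\in Q(X)$ the following are equivalent:
\begin{enumerate}
\item $q$ generates a holomorphic retract;
\item $d_C=d_T$ at one pair, or at every pair, of distinct points of $\tau_q(\bD)$;
\item the supremum of $|(F\circ\tau_q)'(0)|$ over holomorphic maps $F\colon\cT(X)\to\bD$ is $1$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\tau_q$ is isometric for $d_T$ and $d_C\leq d_T$, (1) implies (2) and (3). Holomorphic maps to $\bD$ are equicontinuous, so any sequence of them has a subnet that converges uniformly on compact sets to a holomorphic function. Hence the suprema in (2) and (3) are attained by some $F$. By the Schwarz lemma, $F\circ\tau_q$ is then an automorphism of $\bD$.
\end{proof}

\begin{thm}[Kra \cite{Kra}]\label{T:Kra}
Suppose that $q\in Q(X)$ has norm one and that all of its zeros have even order. Then there is a holomorphic map $F\colon\cT(X)\to\bD$ that vanishes at the base point and has derivative $\mu\mapsto\int_X\mu q$ there. In particular, $q$ generates a holomorphic retract.
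\end{thm}

A proof is given in Appendix \ref{A:Background}. A \emph{Teichm\"uller map} with \emph{differential} $q\in Q(X)$ is a quasiconformal map whose Beltrami coefficient is $k\mu_q$ for some $0<k<1$.

\begin{thm}[Reich--Strebel, Strebel; see {\cite[Chapter 4]{GL}}]\label{T:RS}
\leavevmode
\begin{enumerate}
\item The coefficient $k\mu_q$ is the unique element of least norm in its class. If $\|q\|=1$ and $[\nu]=[k\mu_q]$, then
\begin{equation}\label{E:RS}
\frac{1+k}{1-k}\leq\int_X\frac{\bigl|1+\nu q/|q|\bigr|^2}{1-|\nu|^2}\,|q|.
\end{equation}
\item Let $k$ be the least norm of an element of a class. Suppose that some element of the class has norm less than $k$ outside a compact subset of $X$. Then the class contains $k\mu_q$ for some $q\in Q(X)$.
\end{enumerate}
\end{thm}

\begin{lem}\label{L:Collar}
Let $X$ have finite topological type and let $0<k<1$. Suppose that $q\in Q(X)$ extends holomorphically across the border and has no zeros on it. Then there is a trivial diffeomorphism $\sigma$, smooth up to the border, such that the conformal structure $\sigma^*(k\mu_q)$ agrees with that of $X$ near the border. The class $[k\mu_q]$ has a compactly supported representative.
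\end{lem}

\begin{proof}
Both conformal structures extend real-analytically across the border. The identity map of the border therefore extends to a map of collars that is conformal from the structure of $X$ to $k\mu_q$. By uniqueness of collars, this map agrees near the border with a diffeomorphism $\sigma$ that is isotopic to the identity relative to the border. For the last claim, recall that a quasiconformal map can be altered in a small neighborhood of a puncture so that it is conformal near the puncture.
\end{proof}

\section{Proof of Theorem \ref{T:Open} given Theorem \ref{T:Stable}}\label{S:Open}

The following result is proved in Section \ref{S:Stable}.

\begin{thm}\label{T:Stable}
Let $X$ be the interior of a compact connected Riemann surface $\ol X$ with nonempty boundary. Let $\omega$ be a holomorphic $1$-form that extends holomorphically across the boundary and has no zeros on $\ol X$. Fix $0<k<1$ and set $Y=[k\mu_{\omega^2}]$. Suppose that $X_n\to X$ and $Y_n\to Y$ in $\cT(X)$.
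\begin{enumerate}
\item For large $n$, there is a Teichm\"uller map $X_n\to Y_n$ that respects the markings and has differential $\omega_n^2$, where $\omega_n$ is a holomorphic $1$-form without zeros.
\item If $X_n=X$, then the forms $\omega_n$ can be chosen as follows. Each point of $\ol X$ has a neighborhood in $\ol X$ on which, for large $n$, they have continuous injective primitives that converge uniformly to a primitive of $\omega$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{T:Open}]
Suppose first that $X$ has no border, so that $\cT(X)=\cT_{g,n}$. By Lemma \ref{L:Retract}, an open set of pairs with $d_C=d_T$ would give an open set of quadratic differentials that generate retracts. Since the dimension is at least two, differentials in the principal stratum have a simple zero away from the punctures. By \cite[Theorem 1.3]{AANZ}, almost none of them generate retracts. So the interior is empty.

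Now suppose that $X$ has a border. We may take the given point of $\cT(X)$ to be the base point. Adding the border and the punctures to $X$ gives a compact bordered surface, which lies in a slightly larger open Riemann surface. Holomorphic line bundles on open Riemann surfaces are trivial. So the larger surface carries a holomorphic $1$-form $\eta$ without zeros, and a holomorphic function $\rho$ whose zeros are simple and are exactly the punctures of $X$. Take $\rho=1$ if there are no punctures. Set
\[
q=\eta^2/\rho,\qquad Y=[k\mu_q],
\]
where $k$ is chosen so that $d_T(X,Y)=R$.

Let $X_n\to X$ and $Y_n\to Y$. We claim that for large $n$ there is a Teichm\"uller map $X_n\to Y_n$ whose differential has no zeros. Given this, Theorem \ref{T:Kra} and Lemma \ref{L:Retract} show that $d_C(X_n,Y_n)=d_T(X_n,Y_n)$, and so $(X,Y)$ is an interior point.

If there are no punctures, the claim is Theorem \ref{T:Stable}. Otherwise, let $\wh X$ be the double cover $s^2=\rho$, with the points over the punctures filled in. Near these points $s$ is a coordinate and $\eta$ is a nonvanishing multiple of $s\,ds$. Hence $\omega=\eta/s$ satisfies the hypotheses of Theorem \ref{T:Stable} on $\wh X$. Lifting Beltrami differentials defines a holomorphic map $\cT(X)\to\cT(\wh X)$. So, for large $n$, the lifts $\wh X_n$ and $\wh Y_n$ are joined by a Teichm\"uller map whose differential has no zeros.

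By Lemma \ref{L:Collar}, the change of marking $X_n\to Y_n$ has a representative whose dilatation outside a compact set tends to $1$. Since $d_T(X_n,Y_n)\to R>0$, Theorem \ref{T:RS}(2) gives a Teichm\"uller map $X_n\to Y_n$ for large $n$. Its differential $q_n$ has at most simple poles at the punctures, so it lifts to a holomorphic differential on $\wh X_n$. By the uniqueness in Theorem \ref{T:RS}(1), this lift is a positive multiple of the differential found in the previous paragraph. Thus $q_n$ has no zeros.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:Grunsky}]
The function $z+k/z$ extends to $\bD$ as $z+k\bar z$. Apply Theorem \ref{T:Stable} with $X_n=X=\bD$ and $\omega=dz$. It shows that every nearby point has an extension that is a Teichm\"uller map whose differential is a square.
\end{proof}

\section{Proof of Theorems \ref{T:Odd} and \ref{T:Residual}: Retracts with odd order zeros}\label{S:Odd}

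\subsection{Theorem \ref{T:Odd} (A zero of any odd order)}

Fix an odd $m\geq1$ and write $N=m+2=2d+1$. Let $f$ be a quasiconformal homeomorphism of $\bC$ that is conformal on $|z|>1$, with
\[
f(z)=z+b_1z^{-1}+b_2z^{-2}+\cdots .
\]
For $p\in\bC$, expand near infinity
\[
\bigl(f^{-1}(w)\bigr)^{N/2}=\sum_{j\leq d}c_j(p)\,(w-p)^{j+1/2},\qquad c_d=1.
\]
All square roots near infinity are taken to be asymptotic to one another. Each $c_j$ is a polynomial in $p$ and the coefficients of $f$. Define
\[
\Psi_p(w)=\sum_{j=0}^{d}c_j(p)\,(w-p)^{j+1/2}.
\]
Then $\Psi_p(f(z))=z^{N/2}+O(z^{-1/2})$. Let $G(p)$ be the coefficient of $z^{-N/2}$ in this expansion. It is again a polynomial in $p$ and the coefficients of $f$.

\begin{lem}\label{L:Derivative}
The polynomial $c_0(p)$ has degree $d$, and its leading coefficient is positive and independent of $f$. Moreover, $G'(p)=-c_0(p)^2/(2N)$.
\end{lem}

\begin{proof}
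Differentiating the defining expansion in $p$ gives $c_j'=(j+\frac32)c_{j+1}$. This proves the first claim. It also gives $\del_p\Psi_p=-\frac12c_0(p)(w-p)^{-1/2}$. Now
\[
G(p)=\frac2N\cdot\frac1{2\pi i}\oint\Psi_p\;d\bigl((f^{-1})^{N/2}\bigr),
\]
where the integral is taken over a large circle. The coefficient of $(w-p)^{-1/2}\,dw$ in $d((f^{-1})^{N/2})$ is $\frac12c_0(p)$. Differentiating under the integral proves the second claim.
\end{proof}

Let $\Gamma$ be the image under $f$ of the union of $\ol\bD$ and the $N$ rays $\arg z=2\pi j/N$. This is a connected set that goes to infinity in each of these $N$ directions.

\begin{lem}\label{L:Tree}
If $p\in\Gamma$, then $\Re G(p)\leq1$.
\end{lem}

\begin{proof}
We work on the double cover $w=p+s^2$. There $\Psi_p$ is a polynomial in $s$, so $u=\Im\Psi_p$ is harmonic.

The complement of $\Gamma$ consists of $N$ simply connected regions that do not contain $p$. Each has two lifts, and on each lift the identification of square roots near infinity determines a branch of $z^{N/2}$, where $z=f^{-1}(w)$. Set
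\[
v=\Im\bigl(z^{N/2}+z^{-N/2}\bigr)
\]
on these lifts, and set $v=0$ over $\Gamma$. The displayed expression vanishes on the unit circle and on the rays. Hence $v$ is continuous and belongs to $W^{1,2}_{\mathrm{loc}}$.

Let $D_r$ be the preimage in the cover of $f(\{|z|<r\})$, where $r$ is large. We apply Green's formula to $v$ on each sector in the $z$-plane, and to the harmonic function $u$ on $D_r$. This gives
\begin{align*}
\int_{D_r}|\nabla(v-u)|^2
&=\int_{\del D_r}\bigl(v\,{*dv}-2v\,{*du}+u\,{*du}\bigr)\\
&=\int_{\del D_r}(v-u)\,{*d(v-u)}+\int_{\del D_r}\bigl(u\,{*dv}-v\,{*du}\bigr).
\end{align*}
Near infinity, $v-u$ is the imaginary part of a holomorphic function that is $O(z^{-1/2})$. So the first integral in the last line tends to zero as $r\to\infty$.

Parametrize $\del D_r$ by $z=re^{i\theta}$ with $0\leq\theta\leq4\pi$, and put $a=r^{N/2}$ and $g=\Re G(p)$. Then $v=(a-a^{-1})\sin(N\theta/2)$, while the coefficient of $\sin(N\theta/2)$ in $u$ is $a-ga^{-1}$. By orthogonality the second integral equals
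\[
2\pi\cdot\frac N2\Bigl((a-ga^{-1})(a+a^{-1})-(a-a^{-1})(a+ga^{-1})\Bigr)=2\pi N(1-g).
\]
Since the left side is nonnegative, $g\leq1$.
\end{proof}

\begin{lem}\label{L:Critical}
If $c_0(p)=0$, then $|G(p)|\leq1$.
\end{lem}

\begin{proof}
Replacing $f$ by $e^{-i\theta}f(e^{i\theta}z)$ multiplies the roots of $c_0$ by $e^{-i\theta}$ and the corresponding values of $G$ by $e^{-iN\theta}$. So it suffices to show that $\Re G(p)\leq1$. Suppose not.

By Lemma \ref{L:Derivative}, $p$ is a critical point of $G$. Hence the ray $G(p)+[0,\infty)$ has two lifts under $G$ that leave $p$ in different directions. They never meet again, since otherwise $\Im G$ would be constant on the boundary of a bounded region. So they are eventually two different members of the $N$ lifts of the ray near infinity.

The polynomial $G$ has degree $N$ and negative leading coefficient. The two lifts therefore go to infinity in two different directions of the form $(2j+1)\pi/N$. Their union is a properly embedded line with points of $\Gamma$ on both sides. By Lemma \ref{L:Tree} it is disjoint from $\Gamma$. This contradicts the connectedness of $\Gamma$.
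\end{proof}

The first assertion of Theorem \ref{T:Odd} is the case $U=\bD$ of the following.

\begin{prop}\label{P:Cone}
If $U\subset\bC$ is a bounded Jordan domain, then $q=z^m\,dz^2$ generates a holomorphic retract of $\cT(U)$.
\end{prop}

\begin{proof}
Let $p_1,\dots,p_d$ be the roots of $c_0$, listed with multiplicity, and set
\[
F(f)=\frac1d\sum_{i=1}^dG(p_i).
\]
This is symmetric in the roots, so it is a polynomial in the coefficients $b_j$. By Lemma \ref{L:Critical}, $|F|\leq1$.

For $\mu\in M(\bD)$, let $f^\mu=z+O(1/z)$ be the solution of the Beltrami equation with coefficient $\mu$ on $\bD$ and $0$ elsewhere. Its coefficients are holomorphic in $\mu$, and the derivative of $b_j$ at the origin is $\mu\mapsto\frac1\pi\int_\bD\mu z^{j-1}$. When $\mu=t\mu_q$, the function $(f^\mu)^{N/2}$ equals $z^{N/2}+t\bar z^{N/2}$ on $\bD$ and $z^{N/2}+tz^{-N/2}$ outside. In this case all roots of $c_0$ are zero and $\Psi_0=w^{N/2}$, so $F(f^\mu)=t$.

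The rotation used in Lemma \ref{L:Critical} multiplies $b_j$ by $e^{-i(j+1)\theta}$ and $F$ by $e^{-iN\theta}$. So the linear part of $F$ is a multiple of $b_{N-1}$. It follows that the derivative of $\mu\mapsto F(f^\mu)$ at the origin is
\begin{equation}\label{E:dF}
\mu\longmapsto\int_\bD\mu q\Big/\int_\bD|q|.
\end{equation}

After scaling we may assume that $U\subset\bD$. For $\nu\in M(U)$ and $t\in\bD$, let $\mu$ equal $\nu$ on $U$ and $t\mu_q$ on $\bD\setminus U$, and put $H(\nu,t)=F(f^\mu)$. A trivial self-map of $U$ extends by the identity to a homeomorphism of $\bC$, which is quasiconformal by Rickman's gluing lemma \cite{Ric}. Precomposing with it does not change $f^\mu$ near infinity. So $H$ descends to a holomorphic function on $\cT(U)\times\bD$.

Fix $0<s<1$. By Rouch\'e's theorem, the equation $t=sH(Y,t)$ has a unique solution $t_s(Y)\in\bD$, and this solution is simple. Hence $t_s\colon\cT(U)\to\bD$ is holomorphic. It vanishes at the base point. Let $\beta=\int_U|q|\big/\int_\bD|q|$, which is positive. Differentiating the equation and using \eqref{E:dF} gives
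\[
(t_s\circ\tau_q)'(0)=\frac{s\beta}{1-s(1-\beta)}.
\]
This tends to $1$ as $s\to1$. We conclude by Lemma \ref{L:Retract}.
\end{proof}

\begin{rem}
For $m=1$ and $m=3$ the polynomial $F$ is $\frac32b_2$ and $\frac52(b_4+b_1b_2)$ respectively.
\end{rem}

\subsection{Theorem \ref{T:Odd} (An open set with a simple zero)}

Let $q=z\,dz^2$ on $\bD$, fix $0<k<1$, and set $Y=[k\mu_q]$. The second assertion of Theorem \ref{T:Odd} follows from Proposition \ref{P:Cone} and the next result.

\begin{prop}\label{P:OneZero}
Every point of $\cT(\bD)$ near $Y$ is represented by a Teichm\"uller map with differential $\phi^*(w\,dw^2)$, where $\phi$ is a conformal map of $\bD$ onto a bounded Jordan domain containing $0$.
\end{prop}

\begin{proof}
Let $Y_n\to Y$. It suffices to prove the claim along a subsequence. By Lemma \ref{L:Collar}, $Y$ has a compactly supported representative $\nu$. Every representative of $Y$ is a uniform limit of representatives of $Y_n$. So Theorem \ref{T:RS}(2) shows that $Y_n=[k_n\mu_{q_n}]$ for large $n$, where $\|q_n\|=1$ and $k_n\to k$. Pass to a subsequence along which $q_n$ converges locally uniformly to some $q_\infty$.

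\emph{Step 1: $q_\infty$ is a positive multiple of $q$.} Apply \eqref{E:RS} to $q_n$ and representatives of $Y_n$ that tend to $\nu$. If $q_\infty=0$, the right side would tend to $1$, which is impossible. Next apply \eqref{E:RS} with representatives that tend to $k\mu_q$. This gives $\Re\int\mu_qq_n\to1$. By Fatou's lemma, the nonnegative density $|q_\infty|-\Re(\mu_qq_\infty)$ vanishes. Thus $q_\infty/q$ is a meromorphic function with nonnegative values, and so it is a positive constant.

\emph{Step 2: convergence on a collar.} Let $\cA=\{1/2<|z|<1\}$. We claim that the classes of the restrictions $k_n\mu_{q_n}|_\cA$ converge in $\cT(\cA)$ to the class of $k\mu_q|_\cA$.

Let $f_n$ and $f$ be the self-maps of $\bD$ with coefficients $k_n\mu_{q_n}$ and $k\mu_q$ that fix three given boundary points. By Step 1 the coefficients converge smoothly on compact subsets of $\bD\setminus\{0\}$. Hence $f_n\to f$ uniformly on $\ol\bD$ and in $C^1$ on these subsets. Let $e_n$ be the Douady--Earle extension of the boundary values of $f_n\circ f^{-1}$. Since $Y_n\to Y$, its dilatation tends to $1$, and $e_n$ tends to the identity uniformly and in $C^1_{\mathrm{loc}}$ \cite{DE}.

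Take a smooth cutoff $\chi$ that is $1$ on $|z|\leq2/3$ and $0$ on $|z|\geq3/4$. Set
\[
g_n=\chi f_n+(1-\chi)\,e_n\circ f.
\]
Near the transition region $g_n\to f$ in $C^1$. So for large $n$ the map $g_n$ is a proper local homeomorphism of $\bD$, and hence a homeomorphism. Its Beltrami coefficient tends to $k\mu_q$ uniformly on $\cA$. The map $f_n^{-1}\circ g_n$ preserves $\cA$, fixes $\del\cA$ pointwise, and is uniformly close to the identity, so it is trivial on $\cA$. This proves the claim.

\emph{Step 3: the developing map.} On the double cover $z=s^2$ of $\ol\cA$, the differential $q$ is the square of $\omega=2s^2\,ds$, which has no zeros. By Step 2, Theorem \ref{T:Stable} applies on this cover. By uniqueness of Teichm\"uller maps, we may multiply $q_n$ by a positive constant so that it lifts to $\omega_n^2$. Then $q_n\to q$ locally uniformly on $\cA$, and hence on $\bD$. Since $q_n$ has no zeros in $\cA$, Hurwitz's theorem shows that it has exactly one zero $z_n$ in $\bD$, which is simple.

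The function
\[
R_n(z)=\Bigl(\frac32\int_{z_n}^z\sqrt{q_n}\Bigr)^2
\]
is single valued and holomorphic on $\bD$, with a triple zero at $z_n$. By Theorem \ref{T:Stable}(2), it extends continuously to $\ol\bD$ and converges uniformly to $z^3$. By Rouch\'e's theorem it has no other zeros. So $R_n=\phi_n^3$, where $\phi_n$ is holomorphic on $\bD$, continuous on $\ol\bD$, and converges uniformly to $z$. By construction $q_n=\phi_n^*(w\,dw^2)$.

It remains to see that $\phi_n$ is injective on $\ol\bD$ for large $n$. Otherwise, along a subsequence, there are distinct points $x_n$ and $y_n$ with the same image and a common limit $x$. The point $x$ is not in $\bD$, because $\phi_n'\to1$ locally uniformly there. It is not in $\del\bD$ either, because Theorem \ref{T:Stable}(2) shows that a branch of $\phi_n^{3/2}$ is injective on a fixed neighborhood of $x$.
\end{proof}

\subsection{Theorem \ref{T:Residual} (Arbitrary surfaces)}

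Suppose that $\cT(X)$ is infinite dimensional. Call a differential \emph{even} if all of its zeros in $X$ have even order.

\begin{lem}\label{L:Degenerate}
There are even differentials $\psi_j\in Q(X)$ of norm one that converge to zero locally uniformly.
\end{lem}

\begin{proof}
Fix $x\in X$. The unit ball of $Q(X)$ is a normal family. So it suffices to find nonzero even differentials that vanish to arbitrarily high order at $x$.

Suppose that $X$ has infinite genus. The harmonic forms dual to closed curves then span an infinite dimensional space, since the intersection pairing has infinite rank. So the space of square integrable holomorphic $1$-forms is infinite dimensional. Take the squares of forms that vanish to high order at $x$.

If $X$ has finite genus $g$, then it embeds in a closed Riemann surface of genus $g$. The complement is infinite because $\cT(X)$ is infinite dimensional. Take a double cover of the closed surface branched over $2j$ points of the complement. Its anti-invariant holomorphic $1$-forms make up a space of dimension $g+j-1$. For $j\geq2$, some nonzero such form vanishes to order at least $j-2$ over $x$. Its square descends to an even element of $Q(X)$.
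\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Residual}]
Let $O_n$ be the set of nonzero $q\in Q(X)$ for which there is an even $\psi$ of norm one with $|\int\mu_q\psi|>1-1/n$. It is open by dominated convergence.

To see that $O_n$ is dense, fix $q\neq0$ and $\e>0$ and set $q_j=q+\e\psi_j$. The densities $|q_j|-\e|\psi_j|$ are dominated by $|q|$ and converge to it pointwise. So $\|q_j\|\to\|q\|+\e$. Therefore
\[
\e\Re\int\mu_{q_j}\psi_j=\|q_j\|-\Re\int\mu_{q_j}q\geq\|q_j\|-\|q\|\longrightarrow\e,
\]
and $q_j\in O_n$ for large $j$. By Theorem \ref{T:Kra} and Lemma \ref{L:Retract}, every element of $\bigcap_nO_n$ generates a holomorphic retract.

The set of differentials with a simple zero is open by Hurwitz's theorem. We check that it is dense. Fix $q\neq0$ and $\e>0$. For large $j$ the function $\psi_j/q$ is nonconstant. It is also not bounded by $1/\e$, since otherwise dominated convergence would contradict $\|\psi_j\|=1$. So we can choose a point $x$ at which $q\neq0$, $|\psi_j/q|>1/\e$, and $d(\psi_j/q)\neq0$. Put $c=(q/\psi_j)(x)$. Then $|c|<\e$ and $q-c\psi_j$ has a simple zero at $x$.
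\end{proof}

\section{Proof of Theorem \ref{T:Stable}: Stability of maps without singularities}\label{S:Stable}

We keep the notation of Theorem \ref{T:Stable}. Set $K=\frac{1+k}{1-k}$. For $L>1$, define the real linear map
\[
A_L(x+iy)=Lx+iy,\qquad\text{that is,}\qquad A_L\zeta=\tfrac{L+1}2\,\zeta+\tfrac{L-1}2\,\bar\zeta.
\]
We apply it to complex valued functions and forms. The structure $k\mu_{\omega^2}$ is the one for which $A_K\omega$ is holomorphic.

Let $J$ be the conformal structure of $X$, and let $\sigma$ be the diffeomorphism given by Lemma \ref{L:Collar}. Set
\[
J'=\sigma^*(k\mu_{\omega^2}),\qquad \omega'=\sigma^*(A_K\omega).
\]
Then $J'$ represents $Y$, the form $\omega'$ is $J'$-holomorphic, and $J'=J$ near the boundary. Represent $X_n$ and $Y_n$ by measurable conformal structures $J_n$ and $J_n'$ on $X$ that converge uniformly to $J$ and $J'$. Take $J_n=J$ when $X_n=X$.

The proof has three parts. We first find holomorphic forms for $J_n$ and $J_n'$ whose cohomology classes are related by a linear map $A_{K_n}$. We then show that the primitives of the first form are locally injective up to the boundary. Finally we realize $A_{K_n}$ by a homeomorphism.

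\subsection{The eigenvalue problem}

Let $\cH$ be the quotient of the space of real closed $L^2$ $1$-forms on $X$ by the closed subspace $dW^{1,2}_0(X)$. A class records both the periods of a form and the boundary values of its primitive. The pairing $\langle\alpha,\beta\rangle=\int_X\alpha\wedge\beta$ descends to $\cH$.

A bounded measurable conformal structure $I$ has a Hodge star $*_I$, and $\int\alpha\wedge*_I\alpha$ is the \emph{energy} of $\alpha$. Every class $c$ has a unique representative $\alpha$ of least energy, called its \emph{harmonic} representative. It is characterized by the condition that $*_I\alpha$ is closed. Equivalently, $-{*_I\alpha}+i\alpha$ is $I$-holomorphic. Define $*_Ic=[*_I\alpha]$. Then
\[
\|c\|_I^2:=\langle c,*_Ic\rangle
\]
is the least energy in the class, and it defines a Hilbert norm on $\cH$. In particular the pairing on $\cH$ is nondegenerate.

\begin{lem}\label{L:Eigen}
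For large $n$ there are numbers $K_n\to K$, a $J_n$-holomorphic form $\omega_n$, and a $J_n'$-holomorphic form $\omega_n'$ such that $\omega_n\to\omega$ and $\omega_n'\to\omega'$ in $L^2$ and
\[
\omega_n'=A_{K_n}\omega_n+d\xi_n\qquad\text{for some }\xi_n\in W^{1,2}_0(X,\bC).
\]
\end{lem}

\begin{proof}
Define a self-adjoint operator $T$ on $(\cH,\|\cdot\|_J)$ by $(Tc,c)_J=\|c\|_{J'}^2$. We claim that the top of its spectrum is $K$, and that this is a simple isolated eigenvalue with eigenvector $c_\infty=[\Im\omega]$.

The map $\sigma$ acts trivially on $\cH$. Indeed, let $\wt\sigma$ be its lift to the universal cover that fixes the boundary and commutes with the deck group. If $u$ is a primitive of a closed $L^2$ form, then $u\circ\wt\sigma-u$ descends to an element of $W^{1,2}_0(X)$. So $\|\cdot\|_{J'}$ may be computed using the structure $k\mu_{\omega^2}$.

Write $\omega=dx+i\,dy$. The form $\alpha=a\,dx+b\,dy$ has energy density $a^2+b^2$ for $J$, and $K^{-1}a^2+Kb^2$ for $k\mu_{\omega^2}$. Taking $\alpha$ to be the $J$-harmonic representative of $c$ shows that $\|c\|_{J'}^2\leq K\|c\|_J^2$. Equality forces $a=0$, and then $b$ is constant since $\alpha$ is harmonic. Conversely, $dy$ is harmonic for both structures, so equality holds for $c_\infty$. Thus $K$ is the top of the spectrum and is a simple eigenvalue.

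The structures $J$ and $J'$ agree outside a compact set $X_0\subset X$. With $\alpha$ as before, this gives
\[
(Tc,c)_J\leq\|c\|_J^2+C\int_{X_0}|\alpha|^2.
\]
Restriction of $J$-harmonic forms to $X_0$ is a compact operator. So the essential spectrum of $T$ lies in $[0,1]$, and $K>1$ is isolated. This proves the claim.

Write $\|c\|_{J_n}^2=(S_nc,c)_J$ and $\|c\|_{J_n'}^2=(T_nc,c)_J$. Uniform convergence of the conformal structures implies that $S_n\to\mathrm{Id}$ and $T_n\to T$ in operator norm. So $S_n^{-1/2}T_nS_n^{-1/2}\to T$ in norm. By the claim, for large $n$ the ratio $\|c\|^2_{J_n'}/\|c\|^2_{J_n}$ attains its maximum $K_n$ at a class $c_n$, where $K_n\to K$ and we may arrange that $c_n\to c_\infty$. The first variation at $c_n$ gives
\[
\langle c,*_{J_n'}c_n\rangle=K_n\langle c,*_{J_n}c_n\rangle\qquad\text{for all }c\in\cH.
\]
Hence $*_{J_n'}c_n=K_n*_{J_n}c_n$.

Let $\omega_n$ and $\omega_n'$ be the holomorphic forms for $J_n$ and $J_n'$ whose imaginary parts represent $c_n$. The last identity says that $[\Re\omega_n']=K_n[\Re\omega_n]$, which gives $\xi_n$. Harmonic representatives are obtained by orthogonal projection, and these projections converge in norm when the conformal structures converge uniformly. Therefore $\omega_n\to\omega$ and $\omega_n'\to\omega'$ in $L^2$.
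\end{proof}

Let $\wt X$ be the universal cover of $\ol X$, including its boundary. Choose primitives $\Phi_n$ of $\omega_n$ that converge in $W^{1,2}$ on compact subsets of $\wt X$ to a primitive $\Phi$ of $\omega$. Set
\begin{equation}\label{E:Theta}
\Theta_n=A_{K_n}\Phi_n+\xi_n.
\end{equation}
This is a primitive of $\omega_n'$. It has the same periods and the same boundary trace as $A_{K_n}\Phi_n$. By the Poincar\'e inequality $\xi_n$ converges in $W^{1,2}_0$. So $\Theta_n$ converges in $W^{1,2}$ on compact sets to the primitive of $\omega'$ whose trace is $A_K\Phi$, namely $A_K\Phi\circ\wt\sigma$.

\subsection{Injectivity at the boundary}

Write $B(x,r)$ for a Euclidean disk and $B_r=B(0,r)$. By reflection, we will convert the boundary relation between $\Phi_n$ and $\Theta_n$ into the inequality
\begin{equation}\label{E:Ineq}
|W_{\bar z}(z)|\leq\e\bigl(|W_z(z)|+|W_z(\bar z)|\bigr)\qquad\text{almost everywhere.}
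\end{equation}
It is preserved by real translations and dilations of the domain and by complex affine maps of the target.

\begin{lem}\label{L:Approx}
There are absolute constants $\e_0,C>0$ such that the following holds. If $W\in W^{1,2}(B_1)$ satisfies \eqref{E:Ineq} with $\e\leq\e_0$, then
\[
\|\nabla W\|_{L^4(B_{1/2})}\leq C\|W\|_{L^4(B_1)},
\]
and there is a holomorphic function $H$ on $B_{1/2}$ with $|W-H|\leq C\e\|W\|_{L^4(B_1)}$.
\end{lem}

\begin{proof}
By \eqref{E:Ineq} we can write $W_{\bar z}=MW_z$, where
\[
(Mg)(z)=\mu(z)g(z)+\nu(z)g(\bar z)
\]
and $\mu,\nu$ are measurable functions bounded by $\e$. Let $\chi$ be a radial cutoff that is supported in $B_1$ and equal to $1$ on $B_{1/2}$. Multiplication by $\chi$ commutes with $M$. If $S$ denotes the Beurling transform, then
\[
(\mathrm{Id}-MS)(\chi W)_{\bar z}=\chi_{\bar z}W-M(\chi_zW).
\]
The right side has compact support, and its $L^4$ norm is at most a constant times $\|W\|_{L^4(B_1)}$, which is finite by the Sobolev embedding. For small $\e_0$, the Neumann series for $(\mathrm{Id}-MS)^{-1}$ converges on both $L^2$ and $L^4$. This bounds $(\chi W)_{\bar z}$ in $L^4$, and applying $S$ bounds $(\chi W)_z$. The first claim follows.

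By \eqref{E:Ineq}, the $L^4$ norm of $W_{\bar z}$ on $B_{1/2}$ is now at most a constant times $\e\|W\|_{L^4(B_1)}$. By H\"older's inequality, a bound of the same form holds pointwise for the Cauchy transform of $W_{\bar z}\mathbf 1_{B_{1/2}}$. Subtracting this transform from $W$ gives $H$.
\end{proof}

\begin{lem}\label{L:Injective}
Suppose that $W_n\in W^{1,2}(B_1)$ satisfies \eqref{E:Ineq} with $\e=\e_n\to0$ and is quasiregular on the open lower half of $B_1$. Suppose that $W_n$ converges in $W^{1,2}(B_1)$ to a holomorphic function $W$ with $W'(0)\neq0$. Then $W_n\to W$ uniformly on $B_{1/2}$, and there is $r>0$ such that $W_n$ is injective on the closed lower half of $\ol{B_r}$ for all large $n$.
\end{lem}

\begin{proof}
By Lemma \ref{L:Approx} the maps $W_n$ are bounded in $W^{1,4}(B_{1/2})$. So they are equicontinuous there and converge uniformly.

Set $\delta=10^{-3}$ and $\theta=1/64$. Say that a disk $B(x,s)$ with real center is \emph{good} for $W_n$ if there is a nonconstant complex affine map $\ell$ such that
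\[
|W_n-\ell|\leq\delta s|\ell'|\qquad\text{on }B(x,s).
\]
We claim that, once $\e_n$ is below an absolute constant, if $B(x,s)$ is good then so is $B(x,\theta s)$.

We may normalize so that $x=0$, $s=1$, and $\ell(z)=z$. Then $|W_n|\leq2$. For small $\e_n$, Lemma \ref{L:Approx} gives a holomorphic $H$ with $|W_n-H|\leq\delta\theta/4$ on $B_{1/2}$. In particular $|H-z|\leq2\delta$ there. Let $\ell_1$ be the first order Taylor polynomial of $H$ at $0$. The Cauchy estimates give $|\ell_1'-1|\leq4\delta$ and
\[
|H-\ell_1|\leq2\delta\,\frac{(2\theta)^2}{1-2\theta}\leq\frac{\delta\theta}4\qquad\text{on }B_\theta.
\]
So $|W_n-\ell_1|\leq\delta\theta/2\leq\delta\theta|\ell_1'|$ on $B_\theta$. This proves the claim.

Since $W'(0)\neq0$, there is $0<r_0<1/4$ such that the disks $B(x,r_0)$ with $x\in[-r_0,r_0]$ are good for $W$, with $\delta/2$ in place of $\delta$ and with $\ell$ the first order Taylor polynomial at $x$. For large $n$ they are then all good for $W_n$. By the claim, so are all the disks $B(x,\theta^jr_0)$ with $j\geq0$.

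Let $r=r_0/5$. Suppose that $z_1\neq z_2$ lie in the closed lower half of $\ol{B_r}$ and that $W_n(z_1)=W_n(z_2)$. Put
\[
x=\Re z_1,\qquad\rho=\max\bigl(|\Im z_1|,\,|z_1-z_2|\bigr).
\]
Then $2\rho<r_0$, so there is $j\geq0$ with $2\rho<\theta^jr_0\leq128\rho$. Hence some nonconstant complex affine map $\ell$ satisfies
\begin{equation}\label{E:Linear}
|W_n(z)-W_n(z_1)-\ell'\cdot(z-z_1)|\leq256\,\delta\rho|\ell'|<\frac{\rho}2|\ell'|
\qquad\text{for }|z-x|\leq2\rho.
\end{equation}
Taking $z=z_2$ gives $|z_1-z_2|<\rho/2$. So $\rho=|\Im z_1|$, and the closure of $B(z_1,\rho/2)$ lies in the open lower half-plane. By \eqref{E:Linear}, the image of the boundary of this disk winds once around $W_n(z_1)$. Since $W_n$ is quasiregular on the disk, it takes this value there only once. This is a contradiction.
\end{proof}

\begin{cor}\label{C:Local}
For large $n$, the maps $\Phi_n$ and $\Theta_n$ are continuous on $\wt X$. They converge uniformly on compact subsets of $\wt X$. Each point of $\wt X$ has a neighborhood on which $\Phi_n$ is injective for all large $n$.
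\end{cor}

\begin{proof}
In the interior, $\Phi_n$ and $\Theta_n$ are uniformly quasiregular and converge in $W^{1,2}_{\mathrm{loc}}$, so they converge locally uniformly. Since $\Phi$ is a local diffeomorphism, injectivity near an interior point follows from the argument principle.

Near a boundary point, choose a $J$-conformal chart onto the upper half of $B_1$, small enough that $J=J'$ on it. In this chart
\[
|(\Phi_n)_{\bar z}|\leq\kappa_n|(\Phi_n)_z|,\qquad|(\Theta_n)_{\bar z}|\leq\kappa_n|(\Theta_n)_z|,\qquad\kappa_n\to0.
\]
Write $A_{K_n}\zeta=a_n\zeta+b_n\bar\zeta$. Note that $b_n\to b=(K-1)/2>0$. Define
\[
W_n(z)=\begin{cases}\Theta_n(z)-a_n\Phi_n(z),&\Im z>0,\\[2pt] b_n\ol{\Phi_n(\bar z)},&\Im z<0.\end{cases}
\]
By \eqref{E:Theta} the two traces on the real axis agree, so $W_n\in W^{1,2}(B_1)$. On the lower half, $|(W_n)_{\bar z}|\leq\kappa_n|(W_n)_z|$. On the upper half,
\[
|(W_n)_{\bar z}(z)|\leq\kappa_n\bigl(|(\Theta_n)_z|+a_n|(\Phi_n)_z|\bigr)
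\leq\kappa_n\Bigl(|(W_n)_z(z)|+\frac{2a_n}{b_n}|(W_n)_z(\bar z)|\Bigr).
\]
So \eqref{E:Ineq} holds with $\e_n\to0$. The maps $W_n$ converge in $W^{1,2}(B_1)$, and their limit $W$ is therefore holomorphic. On the lower half it equals $b\,\ol{\Phi(\bar z)}$. Since $\omega$ has no zeros on the boundary, $W'(0)\neq0$.

Lemma \ref{L:Injective} now applies. The lower half gives the claims for $\Phi_n$, and the upper half then gives those for $\Theta_n$. Finitely many of the neighborhoods considered, together with their deck translates, cover $\wt X$. This completes the proof.
\end{proof}

\subsection{The Teichm\"uller map}

\begin{proof}[Proof of Theorem \ref{T:Stable}]
By Corollary \ref{C:Local}, the forms $\omega_n$ have no zeros for large $n$ and satisfy (2). It remains to construct the map in (1). Set
\[
P_n=A_{K_n}\Phi_n,\qquad Q_n=\Theta_n\circ\wt\sigma^{-1}.
\]
These maps have the same periods and agree on $\del\wt X$. Both are quasiregular in the interior, and both converge uniformly on compact sets to $P=A_K\Phi$.

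Let $V\subset\wt X$ be a closed coordinate disk, or a closed coordinate half-disk with its diameter on $\del\wt X$, on which $P$ and the $P_n$ for large $n$ are injective. Let $V'$ be the concentric disk or half-disk of half the radius. We write $\del V$ and $V^\circ$ for the boundary and interior of $V$ as a subset of the plane. We claim that, for large $n$, the map $Q_n$ is injective on $V'$ and sends $V'\cap V^\circ$ into $P_n(V^\circ)$.

Choose a bounded open neighborhood $O$ of $P(V')$ whose closure misses the image under $P$ of the circular part of $\del V$. For large $n$ we have $Q_n(V')\subset O$. Also, on the circular part of $\del V$, the straight line homotopy from $P_n$ to $Q_n$ avoids $O$. On the diameter the two maps agree. So if $y\in O\setminus P_n(\del V)$, then $P_n|_{\del V}$ and $Q_n|_{\del V}$ have the same winding number around $y$. By the argument principle, $Q_n$ takes the value $y$ in $V^\circ$ exactly once if $y\in P_n(V^\circ)$, and not at all otherwise.

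Every point of the Jordan curve $P_n(\del V)$ is a limit of points outside $P_n(V)$. Since $Q_n$ is open on $V^\circ$, it therefore takes no value in $O\cap P_n(\del V)$ there. Together with the equality $Q_n=P_n$ on the diameter, this proves the claim.

Thus $h_n=(P_n|_V)^{-1}\circ Q_n$ is defined, continuous, and injective on $V'$. It fixes the points of $\del\wt X$, sends interior points to interior points, and converges uniformly to the inclusion. Choose finitely many sets $V'$ whose relative interiors, with their deck translates, cover $\wt X$. For large $n$ the local definitions agree on overlaps, since the two values lie in a common set $V$ and have the same image under $P_n$. They commute with the deck group because $P_n$ and $Q_n$ have the same periods.

We obtain maps $h_n\colon\ol X\to\ol X$ that converge uniformly to the identity and are injective on each set of a fixed open cover. So $h_n$ is injective for large $n$. It fixes the boundary pointwise, and $h_n(X)$ is open and closed in $X$. Hence $h_n$ is a homeomorphism. Being close to the identity, it is homotopic to the identity relative to the boundary.

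By construction $\Theta_n=A_{K_n}\Phi_n\circ h_n\circ\wt\sigma$ on $\wt X$. Therefore the homeomorphism
\[
(h_n\circ\sigma)^{-1}\colon(X,J_n)\longrightarrow(X,J_n')
\]
is given by $A_{K_n}$ in the conformal coordinates $\Phi_n$ and $\Theta_n$. It is homotopic to the identity relative to the boundary. So it is a Teichm\"uller map $X_n\to Y_n$ that respects the markings and has differential $\omega_n^2$.
\end{proof}

\appendix

\section{Background Material}\label{A:Background}

We recall why Kra's theorem holds on an arbitrary surface, with the derivative stated in Theorem \ref{T:Kra}. As in \cite{Kra,Mc}, the function is an entry of a period matrix. We write it in terms of the Beurling transform of the surface.

\begin{proof}[Proof of Theorem \ref{T:Kra}]
Since the zeros of $q$ have even order, $\omega=\sqrt q$ is a holomorphic $1$-form with values in a flat line bundle with holonomy in $\{\pm1\}$. All forms below take values in this bundle and are square integrable. We normalize the norm so that $\|\omega\|^2=\int|q|=1$.

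If $\varphi$ is a compactly supported smooth section, then $\|\del\varphi\|=\|\bar\del\varphi\|$ by Stokes' theorem. By Weyl's lemma, the $(0,1)$-forms orthogonal to all $\bar\del\varphi$ are the antiholomorphic ones. So there is a partial isometry $B$ from $(0,1)$-forms to $(1,0)$-forms that sends $\bar\del\varphi$ to $\del\varphi$ and vanishes on antiholomorphic forms. Its range is orthogonal to $\omega$. Its graph $\Lambda=\{B\beta+\beta\}$ consists of closed forms, and the wedge pairing of any two elements of $\Lambda$ is zero.

For $\mu\in M(X)$ set
\[
\theta_\mu=(\mathrm{Id}-B\mu)^{-1}\omega,\qquad\omega_\mu=\theta_\mu+\mu\theta_\mu,\qquad F(\mu)=\int_X\mu\,\theta_\mu\,\omega.
\]
The function $F$ is holomorphic. It vanishes at $0$, and its derivative there is $\mu\mapsto\int\mu q$. The number $F(\mu)$ is the inner product of $\mu\theta_\mu$ with the unit vector $\bar\omega\in\ker B$. Since $\theta_\mu=\omega+B\mu\theta_\mu$, it follows that
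\[
\|\theta_\mu\|^2=1+\|B\mu\theta_\mu\|^2\leq1+\|\mu\theta_\mu\|^2-|F(\mu)|^2.
\]
As $\|\mu\theta_\mu\|<\|\theta_\mu\|$, we get $|F(\mu)|<1$.

The form $\omega_\mu$ lies in $\omega+\Lambda$, so it is closed and hence holomorphic for the structure $\mu$. The vanishing of the wedge pairing on $\Lambda$ gives $\int\omega_\nu\wedge\omega_\mu=\int\omega\wedge(\omega_\mu-\omega_\nu)$. That is,
\[
F(\mu)-F(\nu)=\int_X(\mu-\nu)\,\theta_\mu\theta_\nu.
\]
So the derivative of $F$ at $\mu$ is the pairing with the integrable holomorphic quadratic differential $\omega_\mu^2$ on $(X,\mu)$. It therefore vanishes on the tangent space to the fiber of $M(X)\to\cT(X)$. The fibers are connected \cite{EM}, so $F$ descends to $\cT(X)$. The last assertion of the theorem follows from Lemma \ref{L:Retract}.
\end{proof}

\end{document}
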